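\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\wh{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Higher additive energies: an elementary proof]{An elementary proof of the asymptotic for higher additive energies on discrete cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_{m,n}$ be the best exponent in the bound $E_m(A)\leq|A|^{t_{m,n}}$ for the $m$-fold additive energy of sets $A\subset\{0,\ldots,n-1\}^d$, with $d$ arbitrary. Shao and Sun showed that, for fixed $m\geq2$ and $n\to\infty$,
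$$
 t_{m,n}=2m-1-(1+o(1))\log_n\frac{(2m-1)^{m-1/2}}{(2m)^{m-1}},
$$
as a consequence of a Fourier inequality for functions supported on $n$ integers. We give a short proof of their theorem from first principles. One differentiation shows that a worst counterexample is flat, and flat functions are handled by packing projections of boxes into a hyperplane. The proof needs no sharp Hausdorff--Young inequality, rearrangement theorem or inverse theorem.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $m\geq2$. The $m$-fold additive energy $E_m(A)$ of a finite set $A\subset\Z^d$ counts the solutions of
$$
 a_1+\cdots+a_m=a_{m+1}+\cdots+a_{2m}
$$
with all $a_i\in A$. Any $2m-1$ of the variables determine the last one, so $E_m(A)\leq|A|^{2m-1}$. Inside a cube of side $n\geq2$ the exponent can be lowered, whatever the dimension. We write $t_{m,n}$ for the smallest $t$ with the property that $E_m(A)\leq|A|^t$ whenever $d\geq1$ and $A\subset\{0,\ldots,n-1\}^d$.

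For the binary cube the answer is $t_{m,2}=\log_2\binom{2m}{m}$. This is due to Kane and Tao \cite{KT} for $m=2$, to de Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM} for $m\leq10$, and to Kova\v{c} \cite{Kovac} in general. For large $n$, Shao \cite{Shao} obtained a lower bound for $t_{2,n}$ from a discrete Gaussian and conjectured that it is asymptotically sharp. Explicit sets achieving that bound were found by Long \cite{Long}. Shao and Sun \cite{SS} then settled the conjecture, and treated all $m$ at once. Put
$$
 p=\frac{2m}{2m-1},\qquad C_m=\frac{(2m-1)^{m-1/2}}{(2m)^{m-1}}.
$$

\begin{corollary}[Shao--Sun]\label{cor:energy}
With $m\geq2$ fixed and $n\to\infty$, we have
$$
 t_{m,n}=2m-1-(1+o(1))\log_nC_m.
$$
\end{corollary}

Behind this lies a statement about functions on $\Z$. Given a finitely supported $f:\Z\to\C$, let $\wh f(\theta)=\sum_kf(k)e^{-2\pi ik\theta}$, and consider the inequality
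\begin{equation}\label{eq:HY}
 \|\wh f\|_{L^{2m}([0,1])}\leq\|f\|_{\ell^q(\Z)}.
\end{equation}
Denote by $q_m(n)$ the supremum of the exponents $q\geq1$ such that every $f$ with $|\supp f|\leq n$ satisfies \eqref{eq:HY}. The main theorem of \cite{SS} reads as follows.

\begin{theorem}[Shao--Sun]\label{thm:main}
Fix $m\geq2$ and $0<\eps<1$, and let $n$ be large enough depending on $m$ and $\eps$. To a number $\lambda>0$ associate the exponent $q$ given by
\begin{equation}\label{eq:q}
 \frac1q=\frac1p-\frac{\lambda}{2m\log n}.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda=(1-\eps)\log C_m$, then \eqref{eq:HY} holds for all $f:\Z\to\C$ with $|\supp f|\leq n$.
\item If $\lambda=(1+\eps)\log C_m$, then \eqref{eq:HY} fails for some $f:\Z\to[0,\infty)$ whose support consists of exactly $n$ consecutive integers.
\end{enumerate}
Consequently $2m\log n\,\big(1/p-1/q_m(n)\big)\to\log C_m$ as $n\to\infty$.
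\end{theorem}

The purpose of this note is to give a simpler proof. It uses only calculus, H\"older's inequality and the arithmetic--geometric mean (AM--GM) inequality.

\subsection{Earlier arguments and related methods}

The proof of part (i) in \cite{SS} rests on three outside results: the sharp Hausdorff--Young inequality of Babenko \cite{Babenko} and Beckner \cite{Beckner}, Gabriel's rearrangement theorem \cite{Gabriel}, and the inverse theorem of Charalambides and Christ \cite{CC}. These are combined with a comparison of discrete and continuous convolutions, a perturbation estimate near point masses, and a limiting argument which splits a sequence of counterexamples into a concentrated part and a diffuse part. None of these six ingredients is used here.

We do keep two ideas from \cite{Shao,SS}. One is that flat functions gain a factor $C_m$, which pays for the passage from $\ell^p$ to $\ell^q$. The other is the Gaussian example for part (ii), of which we only shorten the verification.

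The statement of Proposition \ref{prop:flat} below also follows from \cite[Proposition 3.3]{SS} and Gabriel's theorem. Our proof of it is a discrete version of Barthe's transport proof of the sharp Young inequality \cite{Barthe}, with the volume of a projected box in place of the Jacobian. Monotone transport on $\Z$ has been used for Pr\'ekopa--Leindler inequalities by Gozlan, Roberto, Samson and Tetali \cite{GRST}. Bounding an antichain by means of diagonal chains is a familiar device in Sperner theory; see for instance \cite{EMPR}. Gon\c{c}alves and Radchenko \cite{GR} also encode a function on $\Z$ by consecutive intervals, in their mixed volume approach to sumsets in cubes. Finally, Lemma \ref{lem:deficit} keeps track of the loss in the usual proof of Young's inequality, an idea which goes back to Fournier \cite{Fournier}.

\subsection{Proof outline and structure of the paper}

Call $f$ flat if $\|f\|_\infty$ is small compared with $\|f\|_p$. In Section \ref{sec:flat} we bound the energy of a flat function. Each solution of $x_1+\cdots+x_m=x_{m+1}+\cdots+x_{2m}$ is assigned a box in $\R^{2m}$. The boxes have disjoint projections onto a hyperplane, and adding up the Gaussian measures of these projections produces the constant $C_m$.

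In Section \ref{sec:variation} we show that no other functions need to be considered. If \eqref{eq:HY} fails, we pass to a function for which it fails by the largest factor, and differentiate with respect to the largest value of that function. The resulting identity forces flatness. Section \ref{sec:main} deduces Theorem \ref{thm:main} and Corollary \ref{cor:energy}.

\subsection*{AI assistance}
The proofs and the text of this note were produced by Claude, an AI model made by Anthropic.

\subsection*{Notation}
We abbreviate $\|f\|_{\ell^r(\Z)}$ to $\|f\|_r$, and set $s=2m-1=2m/p$ and $G(y)=e^{-\pi y^2}$. Then
\begin{equation}\label{eq:constants}
 \int_\R G^p=p^{-1/2},\qquad C_m=\sqrt{2m}\,p^{-s/2}.
\end{equation}
In particular $C_m>1$, because $p^s=(1+1/s)^s<e<2m$. Let $\Sigma$ be the set of $x\in\Z^{2m}$ with $x_1+\cdots+x_m=x_{m+1}+\cdots+x_{2m}$. The energy of a finitely supported $f:\Z\to[0,\infty)$ is
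$$
 E(f)=\sum_{x\in\Sigma}f(x_1)\cdots f(x_{2m}).
$$
Expanding the integral shows that $\|\wh f\|_{L^{2m}}^{2m}\leq E(|f|)$ for complex $f$, with equality when $f\geq0$.

\section{The energy of flat functions}\label{sec:flat}

\begin{proposition}\label{prop:flat}
For each $\tau>0$ there is $K=K(m,\tau)>0$ such that
$$
 E(f)\leq(1+\tau)\,C_m^{-1}\|f\|_p^{2m}
$$
for every finitely supported $f:\Z\to[0,1]$ with $\sum_kf(k)^p\geq K$.
\end{proposition}

\begin{proof}
Let $R>0$ be a parameter and put $\sigma=\int_{-R}^RG^p\leq1$. Let $g$ be the positive multiple of $f$ with $\sum_kg(k)^p=\sigma$, so that $g(k)^p\leq1/K$ for all $k$. Cut $[-R,R)$ into half-open intervals $J_k$, indexed by $k\in\supp g$ in increasing order from left to right, such that
$$
 \int_{J_k}G^p=g(k)^p.
$$
Each $J_k$ has length at most $h:=1/(KG(R)^p)$. Since $|(\log G)'|\leq2\pi R$ on $[-R,R]$, it follows that
\begin{equation}\label{eq:pointwise}
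 g(k)\leq e^{2\pi Rh}\,|J_k|^{1/p}\,G(y)\qquad\text{for all }y\in J_k.
\end{equation}

Let $v=(2m)^{-1/2}(1,\ldots,1,-1,\ldots,-1)\in\R^{2m}$, with $m$ entries of each sign. For $x\in\Sigma\cap(\supp g)^{2m}$, let $P_x$ be the orthogonal projection of the box
$$
 B_x=J_{x_1}\times\cdots\times J_{x_{2m}}
$$
onto the hyperplane $v^\perp$. We make two observations.

First, \emph{the sets $P_x$ are pairwise disjoint}. If $P_x$ meets $P_{x'}$, then after possibly exchanging $x$ and $x'$ we have $y\in B_x$ and $y+uv\in B_{x'}$ for some $y$ and some $u\geq0$. The ordering of the intervals gives $x_i'\geq x_i$ for $i\leq m$ and $x_i'\leq x_i$ for $i>m$. As $x$ and $x'$ both lie in $\Sigma$, all these inequalities are equalities.

Second, \emph{the sets $P_x$ are large}. Up to a null set, $P_x$ is tiled by the projections of the $2m$ facets through which lines in the direction $v$ leave $B_x$. There is one such facet perpendicular to each axis, and projection multiplies its volume by $|v_i|=(2m)^{-1/2}$. By AM--GM,
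\begin{equation}\label{eq:shadow}
 \vol(P_x)=\frac1{\sqrt{2m}}\sum_{i=1}^{2m}\prod_{j\neq i}|J_{x_j}|
 \geq\sqrt{2m}\prod_{i=1}^{2m}|J_{x_i}|^{1/p}.
\end{equation}

If $z\in P_x$ is the projection of $y\in B_x$, then $\prod_iG(y_i)=e^{-\pi|y|^2}\leq e^{-\pi|z|^2}$. Hence \eqref{eq:pointwise} and \eqref{eq:shadow} give
$$
 g(x_1)\cdots g(x_{2m})\leq\frac{e^{4\pi mRh}}{\sqrt{2m}}\,\vol(P_x)\,e^{-\pi|z|^2}
 \qquad(z\in P_x).
$$
Average over $z\in P_x$ and sum over $x$. The $P_x$ are disjoint and $\int_{v^\perp}e^{-\pi|z|^2}\,dz=1$, so $E(g)\leq e^{4\pi mRh}/\sqrt{2m}$. Since $\|g\|_p^{2m}=\sigma^s$, we obtain
$$
 \frac{E(f)}{\|f\|_p^{2m}}=\frac{E(g)}{\|g\|_p^{2m}}\leq\frac{e^{4\pi mRh}}{\sqrt{2m}\,\sigma^s}.
$$
By \eqref{eq:constants}, the denominator tends to $C_m$ as $R\to\infty$. For fixed $R$, the numerator tends to $1$ as $K\to\infty$. It remains to choose $R$ large and then $K$ large.
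\end{proof}

\section{A variational argument}\label{sec:variation}

In this section we fix $0<\delta\leq1/(2s)$ and set
$$
 q=\frac{2m}{s-\delta}\leq2,\qquad c=\frac{1-2^{-1/(2s)}}{4}.
$$
Note that $c>0$ depends only on $m$. For a finitely supported $f\geq0$, put
$$
 D(f)=\sum_{x_1+\cdots+x_m=x_{m+1}+\cdots+x_s}f(x_1)\cdots f(x_s).
$$
The equation defining $\Sigma$ is unchanged by permuting the variables on either side or by exchanging the sides. Therefore $2mD(f)$ is the partial derivative of $E(f)$ with respect to the value $f(0)$. We begin with an upper bound for it.

\begin{lemma}\label{lem:deficit}
Let $f:\Z\to[0,1]$ be finitely supported with $f(0)=1$, and let $N=\sum_kf(k)^q$. Then
$$
 D(f)\leq N^{s-1}-c(N-1).
$$
\end{lemma}

\begin{proof}
Set $\eta=s-(s-1)q=(1-s\delta)/(s-\delta)$, so that $\eta\geq1/(2s)$. By AM--GM,
$$
 f(x_1)\cdots f(x_s)\leq\frac1s\sum_{i=1}^sf(x_i)^\eta\prod_{j\neq i}f(x_j)^q.
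$$
Summing over the solutions of $x_1+\cdots+x_m=x_{m+1}+\cdots+x_s$ gives $D(f)\leq\frac1s\sum_iD_i$, where $D_i$ is the sum of the $i$th product on the right.

Fix $i$. The equation expresses $x_i$ as a signed sum of the other $s-1\geq2$ variables, and at least one of the signs is a plus. Renaming these variables, we have $x_i=y_1\pm y_2\pm\cdots\pm y_{s-1}$ with fixed signs, and so
$$
 N^{s-1}-D_i=\sum_{y\in\Z^{s-1}}f(y_1)^q\cdots f(y_{s-1})^q
 \big(1-f(y_1\pm y_2\pm\cdots\pm y_{s-1})^\eta\big).
$$
Every term is nonnegative. We retain just one term for each $y_2\neq0$. Take $y_j=0$ for $j\geq3$, and let $y_1$ be the last member of the progression $0,\pm y_2,\pm2y_2,\ldots$ at which $f\geq1/2$, the sign being the one in front of $y_2$ above. Such a member exists because $f(0)=1$ and $f$ has finite support. Then $f(y_1\pm y_2)<1/2$, so the retained term is at least
$$
 2^{-q}(1-2^{-\eta})f(y_2)^q\geq cf(y_2)^q.
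$$
Summing over $y_2\neq0$ gives $N^{s-1}-D_i\geq c(N-1)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:extremal}
Suppose that $E(g)>\|g\|_q^{2m}$ for some $g:\Z\to[0,\infty)$ with $|\supp g|\leq n$. Then there is $f:\Z\to[0,1]$ with $|\supp f|\leq n$ such that
$$
 E(f)>\|f\|_q^{2m}\qquad\text{and}\qquad\sum_kf(k)^q>(c/\delta)^{1/(s-1)}.
$$
\end{proposition}

\begin{proof}
Consider the ratio $E(f)/\|f\|_q^{2m}$ for nonzero $f\geq0$ supported in the finite set $\supp g$. It is continuous and invariant under scaling, so it attains its maximum $\Lambda>1$ at some $f$. After translating both $f$ and $g$ and rescaling $f$, we may assume that $f(0)=\max f=1$. Let $N=\sum_kf(k)^q\geq1$.

The value $f(0)$ can be moved in either direction, so the partial derivative of $E(f)-\Lambda\|f\|_q^{2m}$ with respect to it vanishes. As $\|f\|_q^{2m}=N^{s-\delta}$, this says that $2mD(f)=2m\Lambda N^{s-1-\delta}$. Using $\Lambda>1$ and Bernoulli's inequality $N^{-\delta}\geq1-\delta(N-1)$, we get
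$$
 D(f)>N^{s-1}-\delta N^{s-1}(N-1).
$$
Comparison with Lemma \ref{lem:deficit} yields $\delta N^{s-1}(N-1)>c(N-1)$. Thus $N>1$ and $N^{s-1}>c/\delta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In both parts we write $\delta=\lambda/\log n$. Then \eqref{eq:q} becomes $2m/q=s-\delta$, and we have $q>p$ and $n^\delta=e^\lambda$.

\subsection{Proof of Theorem \ref{thm:main}\textup{(i)}}

Let $K$ be given by Proposition \ref{prop:flat} with $1+\tau=C_m^\eps$. Take $n$ so large that $\delta\leq1/(2s)$ and $(c/\delta)^{1/(s-1)}\geq K$. Suppose that \eqref{eq:HY} fails for some function supported on at most $n$ points. Applying Proposition \ref{prop:extremal} to its absolute value, we find $f:\Z\to[0,1]$ with $|\supp f|\leq n$, $E(f)>\|f\|_q^{2m}$ and
$$
 \sum_kf(k)^p\geq\sum_kf(k)^q\geq K.
$$
On the other hand, Proposition \ref{prop:flat} and H\"older's inequality $\|f\|_p\leq n^{1/p-1/q}\|f\|_q$ give
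$$
 E(f)\leq C_m^{\eps-1}\|f\|_p^{2m}\leq C_m^{\eps-1}n^\delta\|f\|_q^{2m}=\|f\|_q^{2m}.
$$
This contradiction proves (i).

\subsection{Proof of Theorem \ref{thm:main}\textup{(ii)}}

Let $L=n/\log n$. Define $f(k)=G(k/L)$ for the $n$ integers $k\in[-n/2,n/2)$, and $f(k)=0$ otherwise. We have
$$
 L^{-s}E(f)=\int_{\R^s}f(x_1)\cdots f(x_{2m})\,dy,
$$
where $x_i=\lfloor Ly_i\rfloor$ for $i\leq s$, and $x_{2m}$ is determined by $x\in\Sigma$. As $n\to\infty$, both $L$ and $n/L$ tend to infinity, so the integrand converges pointwise to
$$
 G(y_1)\cdots G(y_s)\,G(y_1+\cdots+y_m-y_{m+1}-\cdots-y_s).
$$
The integral of this function is the value at $0$ of the $2m$-fold convolution of $G$, which is $(2m)^{-1/2}$. By Fatou's lemma, $E(f)\geq(1-o(1))(2m)^{-1/2}L^s$.

Next, $\sum_kf(k)^q\leq\sum_kG(k/L)^p\leq1+Lp^{-1/2}$ by comparison with the integral. Since $\delta\log(1+Lp^{-1/2})\to\lambda$, it follows that
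$$
 \|f\|_q^{2m}\leq(1+Lp^{-1/2})^{s-\delta}=(1+o(1))\,e^{-\lambda}p^{-s/2}L^s.
$$
In view of \eqref{eq:constants}, we conclude that
$$
 \liminf_{n\to\infty}\frac{E(f)}{\|f\|_q^{2m}}\geq\frac{e^\lambda}{C_m}=C_m^\eps>1,
$$
which proves (ii).

Because $\|f\|_q$ is nonincreasing in $q$, the number $q_m(n)$ lies between the exponents in (i) and (ii) for all large $n$. Since $\eps$ is arbitrary, this gives the limit in Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:energy}}

Here we quote the tensorization principle of \cite{DGIM}, which played no part in the proof of the theorem.

\begin{proposition}[{\cite[Proposition 21]{DGIM}}]\label{prop:tensor}
Let $B\subset\Z$ be finite and $1\leq q\leq2m$. Then \eqref{eq:HY} holds for all real functions supported in $B$ if and only if $E_m(A)\leq|A|^{2m/q}$ for all $d$ and all $A\subset B^d$.
\end{proposition}

Take $B=\{0,\ldots,n-1\}$, and translate the function in Theorem \ref{thm:main}(ii) so that its support is $B$. The two parts of the theorem then show that
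$$
 s-(1+\eps)\log_nC_m\leq t_{m,n}\leq s-(1-\eps)\log_nC_m
$$
for all large $n$. This is Corollary \ref{cor:energy}.\qed

\begin{thebibliography}{99}

\bibitem{Babenko}
K. I. Babenko, \emph{An inequality in the theory of Fourier integrals}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 531--542.

\bibitem{Barthe}
F. Barthe, \emph{Optimal Young's inequality and its converse: a simple proof}, Geom. Funct. Anal. \textbf{8} (1998), 234--242.

\bibitem{Beckner}
W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{CC}
M. Charalambides and M. Christ, \emph{Near-extremizers of Young's inequality for discrete groups}, preprint, 2011.

\bibitem{DGIM}
J. de Dios Pont, R. Greenfeld, P. Ivanisvili and J. Madrid, \emph{Additive energies on discrete cubes}, Discrete Anal. (2023), Paper No. 13.

\bibitem{EMPR}
K. Engel, T. Mitsis, C. Pelekis and C. Reiher, \emph{Projection inequalities for antichains}, arXiv:1812.06496.

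\bibitem{Fournier}
J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

\bibitem{Gabriel}
R. M. Gabriel, \emph{The rearrangement of positive Fourier coefficients}, Proc. London Math. Soc. (2) \textbf{33} (1932), 32--51.

\bibitem{GR}
F. Gon\c{c}alves and D. Radchenko, \emph{Sharp lower bounds for sumsets in hypercubes}, arXiv:2607.01458.

\bibitem{GRST}
N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, \emph{Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality}, arXiv:1905.04038.

\bibitem{KT}
D. Kane and T. Tao, \emph{A bound on partitioning clusters}, Electron. J. Combin. \textbf{24} (2017), Paper No. 2.31.

\bibitem{Kovac}
V. Kova\v{c}, \emph{On binomial sums, additive energies, and lazy random walks}, J. Math. Anal. Appl. \textbf{528} (2023).

\bibitem{Long}
X. Long, \emph{Lattice balls with large additive energy in discrete cubes}, arXiv:2608.16444.

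\bibitem{Shao}
X. Shao, \emph{Additive energies of subsets of discrete cubes}, arXiv:2407.06944.

\bibitem{SS}
X. Shao and Y.-C. Sun, \emph{Higher additive energies on discrete cubes}, arXiv:2610.07490.

\end{thebibliography}

\end{document}
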